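# Full Coverage by Finite Multi-Cell Cooperation: A Sharp Load Threshold for Poisson Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic-geometry studies of multi-cell cooperation (MCC) have evaluated particular schemes and identified cluster edges and fading as the obstacles to coverage. This paper optimizes over all linear schemes. Base stations (BSs) with a fixed number of antennas and mobiles form Poisson processes on the whole plane, links undergo Rayleigh fading, and all mobiles are served simultaneously. Let $\beta$ be the number of mobiles per antenna and $\theta$ the SINR target. It is shown that *every* mobile can be covered, using finite clusters and finite mean power, if and only if $\beta\theta/(1+\theta)<1$. The clusters can be disjoint, with exponentially decaying area distribution. For fixed lattice clusters with $\ell$ BSs on average, the optimal outage probability below this threshold is $e^{-\Theta(\ell)}$. For $\beta<1$, the least mean cluster size that covers every mobile is $\Theta(\theta^{2/(\alpha-2)})$, where $\alpha$ is the path-loss exponent. The same order is needed to cover only half of the mobiles.

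## I. Introduction

Cooperating BSs can turn interference into useful signal [2], but in a large network each mobile can be served by only finitely many of them. Huang and Andrews [1] asked how much coverage such finite cooperation buys. They clustered Poisson BSs by a lattice, with $\ell$ BSs per cluster on average, and analyzed zero forcing with channel inversion. For this scheme, outage decays no faster than $\ell^{-1/2}$ because of mobiles near cluster edges. Under Rayleigh fading the decay is polynomial even at a cluster center.

It remained open whether these obstacles belong to the scheme or to the network. This paper shows that both can be removed, and that the only obstacle to full coverage is a count of dimensions.

### A. Coverage in Large Cooperative Networks

Later work analyzed joint zero forcing in disjoint clusters [3], user-centric clusters [4], and user-centric MMSE reception with many antennas [5]. In each case the scheme is prescribed. Joint optimization of beams and powers is well developed for finite networks [13], [14], [20]. That theory does not determine whether the max-min SINR stays positive as a random network grows.

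The difficulty is that an infinite Poisson network contains arbitrarily large crowds of mobiles, holes without BSs, and deep fades. Power control couples all of these through the polynomial tail of the path loss. Without cooperation, such rare regions can make power control infeasible [6], [7].

The closest positive results concern the CDMA uplink with macrodiversity. Hanly [8] found a feasibility condition independent of the geometry, and Bordenave [9] treated ergodic point processes. There, all BSs take part in each reception and no spatial nulling occurs. The weight $\theta/(1+\theta)$ is familiar from the user capacity of a finite system with linear receivers [10].

The throughput exponent $\alpha/2-1$ found below also appears in [11], as a lower bound for dirty-paper coding with network-wide cooperation and limited feedback. As in [1], channel state information is perfect here. Its cost is studied in [12].

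### B. Summary of Contributions and Organization

Define the *effective load* $\kappa=\beta\theta/(1+\theta)$. The contributions are as follows.

1. **Coverage threshold.** Zero outage with finite clusters and finite mean power is possible if and only if $\kappa<1$. For $\kappa\ge1$, the infimum of the outage probability is $1-1/\kappa$.
2. **Outage-probability exponent (OPE).** For $\kappa<1$, the optimal OPE of lattice clusters is linear in $\ell$, under a power budget independent of $\ell$.
3. **Cost of full coverage.** For $\beta<1$, the least mean cluster size giving zero outage is of exact order $\theta^{2/(\alpha-2)}$.

The main tool is a maximum principle for optimal power control. It rests on representing an MMSE filter as a random mixture of zero-forcing filters, so that a single union bound controls all power allocations at once.

Section II gives the model. Section III treats a fixed SINR target and Section IV a growing one. Section V concludes. Lemmas not proved in the text are proved in the appendices.

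### C. Notation

Throughout,
$$\gamma=\alpha-2,\qquad a=\gamma/2,\qquad \tau=\theta/(1+\theta),\qquad \square=[-\tfrac12,\tfrac12)^2 .$$
Positive constants $c,C$ may change between lines. They may depend on $\theta$ in Section III but not in Section IV. Events indexed by a length $s\ge1$ hold *with overwhelming probability* (w.o.p.) if they fail with probability at most $Ce^{-cs^2}$. For functions, $f\preceq g$ means $\limsup f/g\le1$. For matrices, $\preceq$ is the semidefinite order.

For a square $Q$ of side $s$, let $Q_k$ be the concentric square of side $3^ks$. The *$\delta$-core* of $Q$ is the concentric square of side $(1-2\delta)s$.

## II. Network Model

### A. Network Architecture and Channel Model

BSs and single-antenna mobiles form independent Poisson processes in $\mathbb R^2$ with densities $\lambda$ and $\mu$. Each BS has $N\ge1$ antennas, so $\beta=\mu/(N\lambda)$ and $\kappa=\beta\tau$.

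Given the locations, the channel coefficients are independent. The coefficient between a mobile and an antenna at distance $r$ is $\mathcal{CN}(0,g(r))$, where
$$(1+r)^{-\alpha}\le g(r)\le r^{-\alpha},\qquad \alpha>2 .$$
This covers both singular and bounded path loss. The coefficients of mobile $u$ form the vector $h_u$, whose norm is almost surely finite. Channels are static and the noise power is one.

### B. Multi-Cell Transmission

A *scheme* gives each mobile $u$ a beamformer $w_u$ supported on finitely many antennas. It may use all channels and additional randomness, and it must be jointly stationary with the network. Then
$$\mathsf{SINR}_u=\frac{|h_u^\dagger w_u|^2}{1+\sum_{v\ne u}|h_u^\dagger w_v|^2}.$$
The *reach* $R_u$ is the distance from $u$ to its farthest serving BS, with $R_u=0$ if $w_u=0$.

The mean of a quantity $X_u$ at the typical mobile is $\langle X\rangle=\mu^{-1}\mathsf E\sum_{u\in\square}X_u$. The outage probability and the mean power are
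$$P_{\rm out}=\langle 1\{\mathsf{SINR}<\theta\}\rangle,\qquad \bar P=\langle\|w\|^2\rangle .$$
Thus $P_{\rm out}=0$ means that almost surely every mobile in the plane is covered.

A *lattice scheme* uses a uniformly shifted square grid of side $\rho$, independent of the network, and serves each mobile only from its own square. The expected cluster size is $\ell=\lambda\rho^2$.

### C. Virtual Uplink

Give the mobiles powers $p_u\ge0$. For a region $Q$, restrict all channel vectors to the antennas in $Q$ and put
$$\mathbf K=I+\sum_v p_vh_vh_v^\dagger,\qquad t_u(Q)=p_uh_u^\dagger \mathbf K^{-1}h_u=\max_{f\neq0}\frac{p_u|h_u^\dagger f|^2}{f^\dagger \mathbf Kf}.$$
The sum is over all mobiles in the plane. The *share* $t_u(Q)$ equals $S/(1+S)$, where $S$ is the uplink SINR of $u$ under MMSE reception in $Q$. It can only decrease when antennas are removed or $\mathbf K$ is increased.

The following is a stationary form of uplink–downlink duality [13].

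**Lemma 1.** Let finitely supported vectors $f_v$ and powers $p_v$ be jointly stationary with the network. Suppose that $\langle p\rangle<\infty$, and that for every $v$, $h_v^\dagger f_v=1$ and
$$p_v\ge\theta\Big(\|f_v\|^2+\sum_{u\ne v}p_u|h_u^\dagger f_v|^2\Big).\tag{1}$$
Then some scheme $w_v=\sqrt{q_v}f_v$ has $\mathsf{SINR}_v=\theta$ for all $v$ and $\bar P\le\langle p\rangle$.

## III. Coverage at a Fixed SINR Target

### A. Achievability

#### 1) A maximum principle

Let $Q$ be a square of side $s$. The first lemma bounds the interference from outside $Q$.

**Lemma 2.** For $0<\delta<1/2$ there is $A_\delta$ such that, w.o.p., each $Q_k$ with $k\ge0$ contains at most $2\mu9^ks^2$ mobiles and, on the antennas of the $\delta$-core,
$$\sum_{u\in Q_k\setminus Q_{k-1}}h_uh_u^\dagger\preceq A_\delta(3^ks)^{-\gamma}I\qquad\text{for all }k\ge1 .$$

The next identities are known in randomized linear algebra [15].

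**Lemma 3.** Let $x_1,\dots,x_n\in\mathbb C^m$, $\mathbf S=I+\sum_u x_ux_u^\dagger$ and $Z=\det \mathbf S$. Let $\Delta(T)$ be the Gram determinant of $(x_u)_{u\in T}$, with $\Delta(\emptyset)=1$. Then $\Pr(T)=\Delta(T)/Z$ defines a random set with $|T|\le m$, and for every $y\in\mathbb C^m$,
$$\Pr(u\in T)=x_u^\dagger \mathbf S^{-1}x_u,\qquad \mathsf E|T|=m-\operatorname{tr}\mathbf S^{-1},$$
$$y^\dagger \mathbf S^{-1}y=\mathsf E\operatorname{dist}^2\big(y,\operatorname{span}(x_u)_{u\in T}\big).$$

Estimating $Z$ from both sides shows that mobiles far above the interference floor have large shares on average.

**Lemma 4.** Let $0<\tau'\le1$ with $\beta\tau'<1$, and let $\eta>0$. There is $B\ge1$ such that the following holds w.o.p. For every $M\ge s^\gamma$ and every $p$ with $p_u\le M3^{ak}$ on $Q_k$ for all $k\ge0$,
$$\sum_{u\in Q}\big(\tau'-t_u(Q)\big)\,y_u\le\eta s^2\log s,\qquad\text{where } y_u=\log^+\frac{p_us^\gamma}{BM}.$$

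If no share exceeds $\tau<\tau'$, Lemma 4 leaves room for only a few strong mobiles. A square has enough spare dimensions to null them, which leads to the key lemma.

**Lemma 5 (Maximum principle).** Let $\kappa<1$. There are constants $k_0,K_0$ and an event "$Q$ is good", covariant under translations and holding w.o.p., with the following property. A good square contains a BS, and no powers $p$ and mobile $v\in Q$ satisfy all of these conditions:

1. $p_v\ge K_0s^\gamma$.
2. $p_u\le p_v(1+|u-v|/s)^a$ for every mobile $u$.
3. $t_u(Q')\le\tau$ for each of the $9^{k_0}$ squares $Q'$ of side $s$ tiling $Q_{k_0}$ and each $u\in Q'$.

The scale at which squares become good varies in space, as does the minimal radius in stochastic homogenization [17]. The following barrier accommodates this.

**Lemma 6.** Let $s(x)\ge1$ be a stationary field with finite moments of all orders, constant on the squares of a grid with side in $[1,2)$. Put
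$$b(x)=\sup_y s(y)^\gamma\big(1+|x-y|/s(y)\big)^{-a}.$$
Then for all points $u,v$,
$$b(v)\ge s(v)^\gamma,\qquad b(u)\le b(v)\big(1+|u-v|/s(v)\big)^a .$$
Moreover, $\langle b\rangle$ is bounded in terms of $\alpha$, $\mu$ and the moments of $s(0)$.

#### 2) Clusters

Let $\kappa<1$ and fix $s_0\in[1,2)$. Take nested grids of sides $2^js_0$, $j\ge0$, independent of the network. The finest is shifted uniformly. Each subsequent grid is one of the four possible groupings of the previous one, chosen uniformly. This stationary hierarchy is a standard device in Poisson matching [16].

Let $s(x)$ be the side of the smallest good grid square containing $x$. By Lemma 5, $\Pr(s(0)>r)\le Ce^{-cr^2}$.

*Mark* every square of side $s_0$. Whenever a grid square $Q$ has a child that is not good, also mark the $9^{k_0}$ squares congruent to $Q$ that tile $Q_{k_0}$. A given square of side $s>s_0$ is marked with probability at most $Ce^{-cs^2}$. Hence the maximal marked squares almost surely partition the plane. They are the *cluster regions*.

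Summing over levels and applying Cauchy–Schwarz to the number of mobiles in $\square$ gives
$$\langle 1\{\text{side of the cluster region}>r\}\rangle\le Ce^{-cr^2}.\tag{2}$$

Let $Q$ be the good square of side $s(v)$ containing $v$. Either it has side $s_0$, or its child containing $v$ is not good. In both cases,

(∗) each of the $9^{k_0}$ squares tiling $Q_{k_0}$ lies inside a cluster region.

#### 3) Powers

Let $\mathbf K_{-u}(p)=I+\sum_{v\ne u}p_vh_vh_v^\dagger$ on the antennas of the cluster region of $u$. This region contains a good square and hence a BS. Define
$$\mathcal I_u(p)=\theta\big/\big(h_u^\dagger \mathbf K_{-u}(p)^{-1}h_u\big),$$
which is nondecreasing in $p$. The inequality $p_u\le\mathcal I_u(p)$ says that the share of $u$ in its cluster region is at most $\tau$.

*Every finitely supported $p$ with $p\le\mathcal I(p)$ satisfies $p\le K_0b$.* To see this, let $v$ maximize $p_v/b(v)$, and suppose the maximum exceeds $K_0$. Consider the good square of side $s(v)$ containing $v$. Lemma 6 gives conditions 1 and 2 of Lemma 5. Property (∗) gives condition 3, because removing antennas reduces shares. This contradicts Lemma 5.

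Following Yates [14], iterate from $p^{(0)}=0$:
$$p_u^{(n+1)}=\mathcal I_u(p^{(n)})\,1\{|u|\le n+1\}.$$
The iterates increase, so $p^{(n)}\le p^{(n+1)}\le\mathcal I(p^{(n)})$. They therefore converge to some $p\le K_0b$.

Since $b(u)\le b(0)(1+|u|)^a$ and $a<\alpha-2$, the covariance matrices converge to finite limits. Hence $p=\mathcal I(p)$. Any nonnegative fixed point dominates all the iterates, so $p$ is the least one. In particular, it does not depend on the choice of origin and is stationary.

The filters $f_u=\mathbf K_{-u}^{-1}h_u/(h_u^\dagger \mathbf K_{-u}^{-1}h_u)$ satisfy (1) with equality. Lemma 1 now gives the following.

**Lemma 7.** For $\kappa<1$, there is a scheme that serves each mobile from its own cluster region, gives every mobile SINR $\theta$, and has $\bar P\le P_1<\infty$. Neither $P_1$ nor the constants in (2) depend on $s_0$.

### B. Converse

The first assertion below is the user-capacity bound of [10].

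**Lemma 8.** If $n$ covered mobiles are served from a common set of $m$ antennas, then $\tau n\le m$. Every scheme satisfies $\kappa(1-P_{\rm out})\le1$, and the inequality is strict if $\bar P<\infty$.

### C. Main Results and Remarks

**Theorem 1.** A scheme with $P_{\rm out}=0$ and $\bar P<\infty$ exists if and only if
$$\boxed{\ \kappa=\frac{\mu}{N\lambda}\cdot\frac{\theta}{1+\theta}<1 .\ }$$

1. For $\kappa<1$, it can use disjoint clusters and satisfy $\langle1\{R>r\}\rangle\le Ce^{-cr^2}$. Every zero-outage scheme has $\langle1\{R>r\}\rangle\ge e^{-\pi\lambda r^2}$.
2. For $\kappa\ge1$, the infimum of $P_{\rm out}$ over all schemes is $1-1/\kappa$.

*Proof.* The equivalence and the upper tail bound follow from Lemmas 7 and 8 and (2). A covered mobile with no BS within distance $r$ has $R>r$, which gives the lower tail bound.

For $\kappa\ge1$, retain mobiles independently with probability $q<1/\kappa$ and apply Lemma 7 to those retained. This gives $P_{\rm out}=1-q$, which approaches the bound of Lemma 8. ∎

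Let $\varphi(\ell)=-\log\inf P_{\rm out}$ be the optimal OPE. The infimum is over lattice schemes with expected cluster size $\ell$ and $\bar P\le P_0$.

**Theorem 2.** Let $\kappa<1$ and $P_1\le P_0\le\infty$. As $\ell\to\infty$,
$$\boxed{\ c\,\ell\preceq\varphi(\ell)\preceq c^*\ell\ }$$
where $c>0$ and $c^*=1+N\kappa/\tau-(1+N/\tau)\,\kappa^{N/(N+\tau)}$.

*Proof.* Write $\rho=2^js_0$ with $s_0\in[1,2)$. In the scheme of Lemma 7, switch off the mobiles whose cluster region has side larger than $\rho$. The others remain covered and are served from within their own square of side $\rho$. By (2), $P_{\rm out}\le Ce^{-c\rho^2}$.

Conversely, let a lattice square contain $n$ mobiles and $k$ BSs. These are independent Poisson variables with means $N\kappa\ell/\tau$ and $\ell$. By Lemma 8, $P_{\rm out}\ge\Pr(\tau n>Nk)/(\mu\rho^2)$. Cramér's theorem gives the exponent
$$\sup_{x\ge0}\Big[1-e^{-Nx}-\frac{N\kappa}{\tau}(e^{\tau x}-1)\Big].$$
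The supremum is attained at $e^{-(N+\tau)x}=\kappa$ and equals $c^*$. ∎

Three remarks follow.

1. The threshold does not involve $\alpha$. An infinite network of finite clusters has the same user capacity per antenna as an isolated array. For $\beta\le1$, every SINR target is feasible.
2. Theorem 2 does not contradict [1], where the OPE is of order $\log\ell$. In [1], BSs share no data and each has at least as many antennas as its cluster has BSs. Here one antenna per BS suffices, data are shared within a cluster, and beams account for the interference they cause outside it.
3. Clusters exchange no data. Their beam directions depend on outside mobiles only through the virtual-uplink covariance at their own antennas. The powers, however, solve a network-wide fixed-point equation.

## IV. Cluster Size for a Growing SINR Target

Clusters may now overlap. The cluster size of a scheme is measured by $\pi\lambda\langle R^2\rangle$, the mean area of the serving disk in units of the mean cell area. Let $\ell^*(\theta)$ be its infimum over schemes with $P_{\rm out}=0$ and $\bar P<\infty$.

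### A. Upper Bound on the Cluster Size

Put $\mathcal B(r)=[-r,r]^2$. The next lemma shows that the power cost of nulling stays bounded as the nulled region grows.

**Lemma 9.** Let $\beta<1$ and $1\le x\le r$. With probability at least $1-C\exp(-cx^{1/8})$, every mobile $v\in\square$ has a vector $f_v$, supported on the antennas in $\mathcal B(r)$, such that $h_v^\dagger f_v=1$ and
$$\|f_v\|^2\le Cx^\gamma,\qquad \sum_{u\ne v}\Big(1+\frac{|u-v|}{r}\Big)^a|h_u^\dagger f_v|^2\le C\Big(\frac xr\Big)^\gamma .$$

Take $\theta\ge1$ and $r_j=2^j(2C\theta)^{1/\gamma}$, with $C\ge1$ from Lemma 9. On each square of a uniformly shifted unit grid, find the least $j\ge0$ for which the translated conclusion of Lemma 9 holds with $(x,r)=(2^j,r_j)$. Set $s(\cdot)=r_j$ on that square, and use the admissible vectors $f_v$ of least norm. Then
$$\Pr(s(0)>r_j)\le C\exp(-c2^{j/8}),$$
$$\|f_v\|^2\le s(v)^\gamma,\qquad \sum_{u\ne v}\Big(1+\frac{|u-v|}{s(v)}\Big)^a|h_u^\dagger f_v|^2\le\frac1{2\theta}.$$

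Let $p=2\theta b$, with $b$ from Lemma 6. The right side of (1) is at most $\theta b(v)+p_v/2=p_v$. Lemma 1 therefore gives zero outage with finite mean power. Since $R_v\le3s(v)$, the tail bound and Cauchy–Schwarz give $\langle R^2\rangle\le C\theta^{2/\gamma}$.

### B. Lower Bound on the Cluster Size

**Lemma 10.** Every scheme with $P_{\rm out}\le1/2$ satisfies $\theta\le C(1+\langle R^2\rangle)^{\gamma/2}$, whatever its power.

### C. Main Result and Remarks

The two bounds give the following theorem.

**Theorem 3.** For $\beta<1$ and all sufficiently large $\theta$,
$$\boxed{\ c\,\theta^{\frac2{\alpha-2}}\le\ell^*(\theta)\le C\,\theta^{\frac2{\alpha-2}} .\ }$$
The lower bound persists if power is unlimited and half of the mobiles may be in outage.

Two remarks follow.

1. With mean cluster size $\ell$, the largest throughput $\log(1+\theta)$ that can be guaranteed to every mobile is $(\alpha/2-1)\log\ell+O(1)$. The analysis in [1] left the throughput scaling of even a typical mobile undetermined.
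2. Covering all mobiles instead of half of them costs only a constant factor in mean cluster size.

## V. Concluding Remarks

Under optimal linear cooperation, cluster edges, fading and Poisson irregularity do not force any mobile into outage. Full coverage is possible exactly when the effective load is below one.

The results assume perfect channel knowledge and constrain the spatial mean of the power, not its peak. The constants are not optimized, so practical cluster sizes cannot be read from them. The exact constant in Theorem 2 and the growth of the cluster size as $\kappa\uparrow1$ remain open.

## Appendix A: Gaussian Estimates

All Gaussian variables below are circularly symmetric about their means.

**(G1)** *Let $x$ be Gaussian with any mean and covariance $\succeq g_0I$. If $\Pi$ is a fixed orthogonal projection of rank at least $d\ge1$, then $\Pr(\|\Pi x\|^2\le g_0t)\le t^d/d!\le(et/d)^d$.*

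Indeed, a $d$-dimensional projection of $x/\sqrt{g_0}$ has density at most $\pi^{-d}$, and the relevant ball has volume $\pi^dt^d/d!$.

**(G2)** *Given $c_0,C_0,A>0$, there is $c>0$ with the following property for large $s$. Let $X$ be $k\times n$, with $n\le C_0s^2$ and $k-n\ge c_0s^2$. Let its entries be independent Gaussians with variances at least $g_0=c_0s^{-\alpha}$. Then $X^\dagger X\succeq cs^{-\gamma}I$ with probability at least $1-e^{-As^2}$.*

Write $X=X_0+\sqrt{g_0}\,G$, with $G$ standard and independent of $X_0$, and condition on $X_0$. For a unit vector $y$,
$$y^\dagger(X^\dagger X)^{-1}y=\operatorname{dist}^{-2}\big(Xy,X(y^\perp)\big).$$
The vector $Gy$ is independent of the restriction of $G$ to $y^\perp$. By (G1) with $d=\lceil c_0s^2\rceil$, the displayed quantity is at least $1/(g_0t)$ with probability at most $(et/d)^d$.

As in [18], take $y$ uniformly at random. Its squared inner product with a given unit vector is at least $1/2$ with probability $2^{1-n}$. Hence
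$$\Pr\big(\lambda_{\min}(X^\dagger X)\le g_0t/2\big)\le2^n(et/d)^d .$$
Take $t/d$ to be a sufficiently small constant.

**(G3)** *A $k\times n$ matrix with independent centered Gaussian entries of variance at most $g_1$ has norm at most $C\sqrt{g_1}(\sqrt k+\sqrt n+t)$ with probability at least $1-4e^{-t^2}$.*

This is [19, Theorem 4.4.5], applied to the real and imaginary parts.

**(G4)** *If $\xi$ is standard Gaussian and $W\succeq0$, then $\Pr(\xi^\dagger W\xi>2\operatorname{tr}W+2t\|W\|)\le e^{-t}$.*

This is the Chernoff bound with parameter $1/(2\|W\|)$.

## Appendix B: Proof of Lemma 1

Let $G_{uv}=\theta|h_u^\dagger f_v|^2$ for $u\ne v$, let $G_{uu}=0$, and put $\psi_v=\|f_v\|^2$. Iterating (1) gives $p\ge\theta\sum_{k\ge0}(G^T)^k\psi$.

Define $q=\theta\sum_{k\ge0}G^k\mathbf 1$. Decomposing the plane into unit squares and using stationarity gives the mass-transport identity
$$\mathsf E\sum_{u\in\square}\sum_v\psi_u(G^k)_{uv}=\mathsf E\sum_{v\in\square}\sum_u\psi_u(G^k)_{uv}.$$
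Hence $\langle q\psi\rangle\le\langle p\rangle$. Since $\psi>0$, all $q_u$ are almost surely finite. Finally, $q=\theta\mathbf 1+Gq$ says that every SINR equals $\theta$. ∎

## Appendix C: Proofs of Lemmas 2 and 3

*Lemma 2.* Poisson tail bounds give the counts of mobiles, and show that the core has at most $2N\lambda s^2$ antennas w.o.p. The ring $Q_k\setminus Q_{k-1}$ is at distance at least $\delta3^{k-1}s$ from the core. Apply (G3) with $t=3^ks$ and sum the failure probabilities over $k$. ∎

*Lemma 3.* The Cauchy–Binet formula gives $Z=\sum_T\Delta(T)$. Deleting $x_u$ multiplies $Z$ by $1-x_u^\dagger\mathbf S^{-1}x_u$, which is therefore $\Pr(u\notin T)$. Summing over $u$ gives $\mathsf E|T|$.

Adding the vector $y$ increases $Z$ by $Z\,y^\dagger\mathbf S^{-1}y$. By Cauchy–Binet, this increase also equals $\sum_T\Delta(T)\operatorname{dist}^2(y,\operatorname{span}(x_u)_{u\in T})$. ∎

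## Appendix D: Proof of Lemma 4

Put $\zeta=\eta/(2\gamma)$. Channel vectors are restricted to the $\delta$-core, with $\delta$ chosen below. W.o.p., $Q$ has $n\le2\mu s^2$ mobiles and the core has $m\le2N\lambda s^2$ antennas. Three further events are needed, none of which involves $p$.

**Balanced tiles.** Divide the core into congruent square tiles with side in $[b_0,2b_0]$. Call a tile *balanced* if its number of antennas is at least $\tau'$ times its number of mobiles. Since $\beta\tau'<1$, this has probability tending to one as $b_0\to\infty$.

By Cauchy–Schwarz, one can choose $b_0$ large and $\delta$ small so that the expected number of mobiles of $Q$ outside balanced tiles is at most $\zeta s^2/2$. The tiles are independent and their counts have Poisson tails. By Bernstein's inequality, this number is at most $\zeta s^2$ w.o.p.

**Matched determinants.** Call a set $T$ of mobiles in $Q$ *matchable* if its members can be assigned distinct core antennas within distance $3b_0$. Condition on the locations and fix one assignment for each such $T$. Let $D_T$ be the determinant of the corresponding square channel matrix, with the assigned links on the diagonal.

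For $\xi\sim\mathcal{CN}(0,1)$ and any $z\in\mathbb C$, the density bound $1/\pi$ gives $\mathsf E|\xi+z|^{-1}\le3$. The determinant is affine in each diagonal entry, with a principal minor as coefficient. By induction,
$$\mathsf E|D_T|^{-1}\le\big(3(1+3b_0)^{\alpha/2}\big)^{|T|}.$$
Markov's inequality and a union bound over $2^n$ sets show that w.o.p. $|D_T|^2\ge e^{-Cs^2}$ for all matchable $T$.

**Channel norms.** W.o.p.,
$$\sum_{u\in Q}\log(1+\|h_u\|^2)\le Cs^2.\tag{3}$$
To see this, condition on the core antenna locations $z_j$. The Poisson generating functional, subadditivity and Jensen's inequality give
$$\mathsf E\prod_{u\in Q}(1+\|h_u\|^2)^{1/\alpha}\le\exp\Big(\mu\int_Q\Big(\sum_j|x-z_j|^{-\alpha}\Big)^{1/\alpha}dx\Big).$$
The integrand is at most $1+\sum_j\min(|x-z_j|^{-1},|x-z_j|^{-\alpha})$, so the integral is at most $s^2+Cm$. Markov's inequality gives (3).

**Comparison.** Work on these events and that of Lemma 2. Put $B=1+A_\delta\sum_{k\ge1}3^{-ak}$ and $\sigma=BMs^{-\gamma}$. The noise and the mobiles outside $Q$ together have covariance at most $\sigma I$ on the core.

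Apply Lemma 3 to $x_u=\sqrt{p_u/\sigma}\,h_u$, $u\in Q$. Then $\Pr(u\in T)\le t_u(Q)$. The quantity $\log Z$ equals $\mathsf E\log\Delta(T)$ plus the entropy of $T$, and the entropy is at most $n\log2$. Hadamard's inequality and (3) give
$$\log Z\le\sum_{u\in Q}t_u(Q)\,y_u+Cs^2.\tag{4}$$

In each balanced tile with $n'$ mobiles, select the $\lceil\tau'n'\rceil$ mobiles with the largest $y_u$, and discard those with $y_u=0$. The resulting set $T_0$ is matchable. By Cauchy–Binet, $\Delta(T_0)\ge|D_{T_0}|^2\exp\sum_{u\in T_0}y_u$. Since $0\le y_u\le\gamma\log s$ in $Q$,
$$\log Z\ge\log\Delta(T_0)\ge\tau'\sum_{u\in Q}y_u-\zeta\gamma s^2\log s-Cs^2.\tag{5}$$
Comparing (4) and (5) proves the claim for large $s$. Small $s$ are absorbed in the constants of "w.o.p." ∎

## Appendix E: Proof of Lemma 5

**Constants.** Since $\kappa<1$, there are $\delta\in(0,1/2)$ and $\epsilon>0$ with $\tau\mu+4\epsilon\le N\lambda(1-2\delta)^2$. Choose $x>0$ with $(ex)^\epsilon\le e^{-4\mu-2}$, and set
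$$c_1=2^{-\alpha}x\epsilon,\qquad \epsilon'=\frac{\epsilon c_1}{4N\lambda\theta},\qquad K_0=\max(1,3/\epsilon').$$
Next choose $k_0\ge1$ such that
$$A_\delta\sum_{k>k_0}3^{a(k+1)-\gamma k}\le\epsilon'/3 .$$
Then choose $\eta_0\in(0,\epsilon]$ so small that a set of at most $2\mu9^{k_0}s^2$ elements has at most $e^{s^2}$ subsets of size at most $\eta_0s^2$. Finally, fix $\tau'\in(\tau,\min(1,1/\beta))$ and put $\eta=9^{-k_0}a(\tau'-\tau)\eta_0/2$.

**The good event.** Let $Q$ have $n$ mobiles, and let its $\delta$-core have $m$ antennas. Call $Q$ good if $s$ exceeds a sufficiently large constant and the following hold.

- (a) $\tau n+3\epsilon s^2\le m\le2N\lambda s^2$.
- (b) The event of Lemma 2 holds for $Q$. The event constructed for Lemma 4 holds for each of the $9^{k_0}$ squares $Q'$.
- (c) Let $v\in Q$, and let $T\not\ni v$ be any set of at most $m-\epsilon s^2$ mobiles in $Q_{k_0}$, at most $\eta_0s^2$ of which lie outside $Q$. Then, on the core,
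$$\operatorname{dist}^2\big(h_v,\operatorname{span}(h_u)_{u\in T}\big)\ge c_1s^{-\gamma}.$$

Conditions (a) and (b) hold w.o.p. For (c), condition on locations satisfying the counts in Lemma 2. There are at most $n2^ne^{s^2}\le e^{(4\mu+1)s^2}$ pairs $(v,T)$. For each pair, $h_v$ is independent of the span and has covariance at least $(2s)^{-\alpha}I$. By (G1) with $d=\lceil\epsilon s^2\rceil$ and $t=xd$, each pair fails with probability at most $e^{-(4\mu+2)s^2}$. Thus $Q$ is good w.o.p.

**Few mobiles are strong.** Suppose that $Q$ is good and that $p,v$ satisfy conditions 1–3. Put $M=3^{a(k_0+1)}p_v$. For each square $Q'$ and each $u\in Q'_k$,
$$1+|u-v|/s\le3^{k+k_0+1}.$$
So Lemma 4 applies to each $Q'$ with this $M$. By condition 3,
$$(\tau'-\tau)\sum_{u\in Q'}y_u\le\eta s^2\log s .$$

Call $u$ *strong* if $p_u>Ms^{-a}$. For large $s$, a strong mobile has $y_u\ge(a/2)\log s$. Hence the set $\mathcal H$ of strong mobiles in $Q_{k_0}\setminus Q$ has at most $\eta_0s^2$ members.

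**The remaining interference is small.** Put $\sigma=\epsilon'p_vs^{-\gamma}$. On the core of $Q$, each of the following has covariance at most $\sigma I/3$:

- the noise, by condition 1;
- the mobiles outside $Q_{k_0}$, by Lemma 2 and the bound $p_u\le3^{a(k+1)}p_v$ on $Q_k$;
- the mobiles in $Q_{k_0}\setminus Q$ that are not strong, since Lemma 2 bounds their covariance by $CMs^{-a-\gamma}I$ and $s$ is large.

**Contradiction.** Let $x_u=\sqrt{p_u/\sigma}\,h_u$ on the core, for $u$ in $Q$ or $\mathcal H$. The true covariance on the core is at most $\sigma(I+\sum x_ux_u^\dagger)$. By condition 3, the random set of Lemma 3 therefore has mean size at most
$$\tau n+|\mathcal H|\le m-2\epsilon s^2 .$$

Deleting $x_v$ can only reduce $m-\operatorname{tr}\mathbf S^{-1}$. So the same bound holds for the random set $T$ built without $v$. Since $0\le m-|T|\le m$,
$$\Pr(|T|\le m-\epsilon s^2)\ge\frac{\epsilon s^2}{m}\ge\frac{\epsilon}{2N\lambda}.$$
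By Lemma 3 and (c), the uplink SINR of $v$ in $Q$ is at least
$$\frac{p_v}{\sigma}\,\mathsf E\operatorname{dist}^2\big(h_v,\operatorname{span}(h_u)_{u\in T}\big)\ge\frac{\epsilon c_1}{2N\lambda\epsilon'}=2\theta .$$
Thus $t_v(Q)>\tau$, contradicting condition 3. ∎

## Appendix F: Proof of Lemma 6

Taking $y=v$ gives the first inequality. For the second, consider the term of $b(u)$ indexed by $y$. If $s(y)<s(v)$, this term is at most $s(v)^\gamma\le b(v)$. Otherwise use
$$1+\frac{|v-y|}{s(y)}\le\Big(1+\frac{|u-y|}{s(y)}\Big)\Big(1+\frac{|u-v|}{s(v)}\Big).$$

Choose $q\ge2$ with $aq>2$. Since $s\ge1$ is constant on grid squares,
$$\sup_{x\in\square}b(x)^q\le C\int_{\mathbb R^2}s(y)^{(\gamma+a)q}(1+|y|)^{-aq}\,dy .$$
The right side has mean $C\,\mathsf E\,s(0)^{(\gamma+a)q}$. Cauchy–Schwarz with the number of mobiles in $\square$ then bounds $\langle b\rangle$. ∎

## Appendix G: Proof of Lemma 8

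Remove all transmissions except those to the $n$ mobiles, which keeps them covered. Let $H$ be the $n\times m$ matrix with rows $h_u^\dagger$, let $W$ have columns $w_u$, and put $\mathcal P=\|W\|_F^2$.

With the optimal receive scalar $d_u$, mobile $u$ has mean-square error $1/(1+\mathsf{SINR}_u)\le1-\tau$. Put $D=\operatorname{diag}(d_u)$ and $\omega=\|D\|_F^2/\mathcal P$. Then
$$(1-\tau)n\ge\|I-DHW\|_F^2+\omega\|W\|_F^2\ge\operatorname{tr}\big(I_n+\omega^{-1}DHH^\dagger D^\dagger\big)^{-1}.$$
The last expression is the minimum of the middle one over all $W$, with $D$ and $\omega$ fixed. Setting $p_u=|d_u|^2/\omega$, this becomes
$$\tau n\le m-\operatorname{tr}\mathbf K^{-1},\qquad \mathbf K=I_m+\sum_up_uh_uh_u^\dagger,\qquad\sum_up_u=\mathcal P.\tag{6}$$
This also holds trivially when $n=0$, and it proves the first assertion.

Apply (6) to the covered mobiles that lie in a square of side $s$ and are served from within it. Since reaches are finite, $\mathsf En/s^2\to\mu(1-P_{\rm out})$, while $\mathsf Em=N\lambda s^2$. Hence $\kappa(1-P_{\rm out})\le1$.

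Now suppose $\bar P<\infty$. By Markov's inequality, for a large constant $K$ and all large $s$, the following hold together with probability at least $1/2$:

- $m\ge N\lambda s^2/2$;
- $\mathcal P\le Ks^2$;
- at most $N\lambda s^2/4$ mobiles in the square have $\|h_u\|^2>K$.

Take $k\ge N\lambda s^2/4$ orthonormal vectors $e_i$ orthogonal to the channels of these exceptional mobiles. Then
$$\operatorname{tr}\mathbf K^{-1}\ge\sum_i\frac1{e_i^\dagger\mathbf Ke_i}\ge\frac{k^2}{k+K\mathcal P}\ge cs^2 .$$
Taking expectations in (6) gives the strict inequality. ∎

## Appendix H: Proof of Lemma 9

Fix $\bar\delta\in(0,1/4]$ and $L\ge4$ such that $\beta(1+\bar\delta)^2<1-L^{-2}$.

For $0<\delta\le\bar\delta$ and a mobile $v\in\square$, consider the vector $f$ of least norm on the antennas of $\mathcal B(r)$ that has $h_v^\dagger f=1$ and nulls all other mobiles in $\mathcal B((1+\delta)r)$. Let $\Gamma(r,\delta)$ be the largest $\|f\|^2$ over $v\in\square$. It is zero if $\square$ has no mobile, and infinite if some such $f$ does not exist. By (G2), w.o.p. in $r$,
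$$\Gamma(r,\delta)\le\Gamma(r,\bar\delta)\le Cr^\gamma.\tag{7}$$

Apply Lemma 2 with $Q=\mathcal B((1+\bar\delta)r)$ and core $\mathcal B(r)$. W.o.p., every $f$ supported in $\mathcal B(r)$ and every $v\in\square$ satisfy
$$\sum_{u\notin\mathcal B((1+\bar\delta)r)}(1+|u-v|/r)^a|h_u^\dagger f|^2\le Cr^{-\gamma}\|f\|^2.\tag{8}$$
It therefore suffices to show that $\Gamma(r,\bar\delta)\le Cx^\gamma$ with the stated probability.

**Step 1: Passing from $r$ to $Lr$.** Let $1/r\le\delta\le\bar\delta$ and $0<\delta'\le\bar\delta$. Constants in this step do not depend on $\delta$ or $\delta'$.

Let $F$ have rows $h_u^\dagger$ for $u\in\mathcal B((1+\delta')Lr)$, restricted to the antennas in the annulus $\mathcal B(Lr)\setminus\mathcal B(r)$. Define
$$e_u=\big[(I+r^\gamma FF^\dagger)^{-1}\big]_{uu}=\min_z\big(\|Fz-\mathbf 1_u\|^2+r^{-\gamma}\|z\|^2\big),\tag{9}$$
where $\mathbf 1_u$ is a coordinate vector. By (G2), $FF^\dagger\succeq cr^{-\gamma}I$ w.o.p. On this event,
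$$(FF^\dagger)^{-1}\preceq Cr^\gamma(I+r^\gamma FF^\dagger)^{-1}.\tag{10}$$

Let $f$ be the vector of $v$ for $(r,\delta)$. Index a vector $y$ by the rows of $F$, with $y_u=h_u^\dagger f$ outside $\mathcal B((1+\delta)r)$ and $y_u=0$ inside. Extend $f$ to the annulus by $-F^\dagger(FF^\dagger)^{-1}y$. The extension is admissible for $(Lr,\delta')$ and has squared norm
$$\|f\|^2+y^\dagger(FF^\dagger)^{-1}y .$$

The channel coefficients that multiply $f$ in $y$ are used in neither $f$ nor $F$. Given the locations, $f$ and $F$, the nonzero $y_u$ are thus independent centered Gaussians. Their variances are at most $\operatorname{dist}(u,\mathcal B(r))^{-\alpha}\|f\|^2$.

Call $u$ *interior* if it lies in $\mathcal B((1-\delta)Lr)\setminus\mathcal B((1+\delta)r)$. Interior mobiles are at distance at least $\delta r$ from $\mathcal B(r)$. The other mobiles with $y_u\neq0$ are at distance at least $r$ from $\mathcal B(r)$. They number at most $C(\delta+\delta')r^2$, except with probability $Ce^{-cr}$.

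Use (10), $e_u\le1$, and (G4) with $t=r$, and take a union bound over $v\in\square$. With probability at least $1-Ce^{-cr}$,
$$\Gamma(Lr,\delta')\le\Gamma(r,\delta)\Big[1+C(\delta+\delta')+C\delta^{-\alpha}\Big(\frac1r+\frac1{r^2}\sum_{u\text{ interior}}e_u\Big)\Big].\tag{11}$$

**Step 2: A first improvement of (7).** Fix a small $\delta$. Cover the interior mobiles by squares of a grid of side $s=\delta r/2$. These squares lie in the annulus.

In each such square $Q$, apply Lemma 4 with $\tau'=1$, $\eta=\delta^{\alpha+1}$ and $p\equiv M=s^\gamma$. The logarithmic weights in that lemma are all equal, and at least $a\log s$ for large $s$. Hence $\sum_{u\in Q}(1-t_u(Q))\le\eta s^2/a$.

For these powers,
$$1-t_u(Q)=\min_z\Big(|h_u^\dagger z-1|^2+\sum_{u'\ne u}|h_{u'}^\dagger z|^2+s^{-\gamma}\|z\|^2\Big),$$
where $z$ is supported in $Q$. Comparing with (9) gives $e_u\le1-t_u(Q)$. So the sum in (11) is at most $C\delta^{\alpha+1}r^2$ w.o.p.

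For large $r$, the bracket in (11) is therefore at most $1+C_1(\delta+\delta')$, with $C_1$ independent of $\delta$. Choose $\delta$ so that $1+2C_1\delta\le L^{\gamma/8}$.

Start from (7) at the scale $rL^{-i}\in[r^{1/4},Lr^{1/4})$. Apply (11) $i$ times, with margin $\delta$ throughout except for $\delta'=\bar\delta$ in the last step. Since $i\le\log_Lr$, this gives $\Gamma(r,\bar\delta)\le Cr^{\gamma/4+\gamma/8}$. Hence
$$\Pr\big(\Gamma(r,\bar\delta)>r^{\gamma/2}\big)\le C\exp(-cr^{1/4}).\tag{12}$$

**Step 3: A convergent product.** Put $\nu=\min(\gamma/4,1)/(\alpha+1)<1/3$. In (11), take $\delta=r^{-\nu}$, and put $r'=\delta r/2\ge r^{1/2}/2$.

Apply (8) and (12) at scale $r'$, translated to each of the $O(r^2)$ integer points in $\mathcal B(Lr)$. Except with probability $C\exp(-cr^{1/8})$, each interior mobile then has a vector supported in the annulus that, inserted in (9), gives
$$e_u\le C(r')^{-\gamma/2}\le Cr^{-\gamma/4}.$$
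There are $O(r^2)$ interior mobiles w.o.p. By the choice of $\nu$, the bracket in (11) is at most $1+C\delta'+Cr^{-\nu}$.

Finally, let $x$ be large. Start from (7) at the scale $rL^{-i}\in[x,Lx)$. Use margin $s^{-\nu}$ at each scale $s<r$ and margin $\bar\delta$ at scale $r$. The scales grow geometrically, so the product of the brackets is bounded. The failure probabilities sum to at most $C\exp(-cx^{1/8})$. Thus $\Gamma(r,\bar\delta)\le Cx^\gamma$ with the required probability. Bounded $x$ are covered by enlarging $C$. ∎

## Appendix I: Proof of Lemma 10

Assume $\langle R^2\rangle<\infty$, and put $r=r_0+\sqrt{8\langle R^2\rangle}$, with $r_0$ a large constant. Choose $K$ such that $\langle1\{\|h\|^2>K\}\rangle\le1/8$. Call a mobile *useful* if it is covered, $R_u\le r$ and $\|h_u\|^2\le K$. Useful mobiles have density at least $\mu/4$.

Fix an integer $D$ with $9N\lambda/D^2\le\mu/64$, and take a square of side $s=Dr$. Its number $n$ of mobiles satisfies $\mathsf En^2\le2(\mu s^2)^2$. By Cauchy–Schwarz, it contains at least $\mu s^2/8$ useful mobiles with probability at least $1/128$.

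Split the square into $D^2$ squares of side $r$, and enlarge each to a concentric *window* of side $3r$. Every useful mobile is served from within one window. W.o.p., $n\le2\mu s^2$ and each window has at most $\mu s^2/32$ antennas.

Put $k=\lfloor\mu s^2/16\rfloor$. Apply (G2) with a union bound over at most $D^22^n$ choices. W.o.p., every set $V$ of $k$ mobiles in the square and every $w$ supported in a window satisfy
$$\sum_{u\in V}|h_u^\dagger w|^2\ge cs^{-\gamma}\|w\|^2.\tag{13}$$
For large $r_0$, all these events occur together with positive probability.

On this event, take $2k$ useful mobiles. Let $V$ be the $k$ of them with the smallest powers $\|w_u\|^2$, and let $V'$ be the rest. Let $p>0$ be the largest power in $V$. Summing the coverage inequalities over $V$ and using (13),
$$kKp\ge\sum_{u\in V}|h_u^\dagger w_u|^2\ge\theta\sum_{v\in V'}\sum_{u\in V}|h_u^\dagger w_v|^2\ge\theta kc\,s^{-\gamma}p .$$
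Hence $\theta\le Cs^\gamma$, which is the claim. ∎
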